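\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf Picard iteration for the generalized Benjamin-Ono equations with large data in the critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\S{\mathcal{S}}
\def\H{\mathcal{H}}
\def\I{\mathcal{I}}
\def\B{\dot{\mathcal{B}}}
\def\eps{\varepsilon}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\tQ{\widetilde{Q}}
\def\one{\mathbf{1}}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\, We give a short proof of Vento's local well-posedness theorems for
$\partial_tu+\H\partial_x^2u\pm u^k\partial_xu=0$ with data of any size: in $\dot H^{s_k}(\R)$ and $H^s(\R)$, $s\geq s_k=1/2-1/k$, when $k\geq4$, and in $H^s(\R)$, $s>1/3$, when $k=3$. Since linear waves travel to the right, the usual Duhamel map is a contraction once a decreasing weight is inserted in the local smoothing norm. No gauge transformation, modified propagator or commutator estimate is needed. The proof also shows that the flow map is real analytic.

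\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{gBO}\tag{gBO}
\partial_tu+\H\partial_x^2u\pm u^k\partial_xu=0,\qquad u(0,x)=u_0(x),\qquad t,x\in\R,
\end{equation}
where $k\geq3$ is an integer and $\H$ is the Hilbert transform, with symbol $-i\sgn\xi$. The linear group $V(t)$ has symbol $e^{-it\xi|\xi|}$. Its group velocity $2|\xi|$ is never negative, and our argument rests on this fact.

The dilations $u(t,x)\mapsto\lambda^{1/k}u(\lambda^2t,\lambda x)$ map solutions to solutions and preserve the norm of the data in $\dot H^{s_k}(\R)$, where $s_k=1/2-1/k$. At this regularity, large data therefore cannot be rescaled into small ones.

\vskip 0.3cm

For $k=1$ one recovers the model of Benjamin \cite{Be} and Ono \cite{On}. Its flow map is not $\C^2$ on any Sobolev space \cite{MST}, which rules out Picard iteration. Tao \cite{Ta} used a gauge transformation to prove well-posedness in $H^1$, and Ionescu and Kenig \cite{IK} reached $L^2$. For $k=2$, a frequency localized gauge transformation gives well-posedness in $H^{1/2}$ \cite{KT}.

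\vskip 0.3cm

For higher powers, Kenig, Ponce and Vega \cite{KPV3} solved (\ref{gBO}) by iteration for small data. Molinet and Ribaud \cite{MR1} lowered the regularity in the small data theory to $s>1/3$ for $k=3$, and to the scaling exponent for $k\geq4$, using the Besov spaces in which we shall also work. The threshold $1/3$ is sharp for the smoothness of the flow map \cite{V1}.

\vskip 0.3cm

Large data were treated by gauge transformations in \cite{MR2,V1}. The critical space was reached by Burq and Planchon \cite{BP} for $k=4$, and by Vento \cite{V2} for all $k\geq4$. The latter paper also covers $k=3$, $s>1/3$. Its proof moves a paraproduct into the linear part of the equation, and estimates the resulting data-dependent propagator by a gauge transformation on each dyadic block. Kim and Kwon \cite{KK} follow the same scheme in their subcritical theory. The direct contraction argument of Campos, Linares and Santos \cite{CLS} requires stronger dispersion and leaves out (\ref{gBO}).

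Here we prove the three theorems of \cite{V2} by iterating the original integral equation. Apart from textbook inequalities, we quote only three classical estimates for the free group, listed in Lemma \ref{lem-free}.

\section{Notations and main results}
\subsection{Notations}

We write $A\lesssim B$ when $A\leq CB$ with $C$ depending only on $k$ and on the exponents of the spaces involved, and $A\sim B$ when $A\lesssim B\lesssim A$. Functions may be complex valued. The spectrum of a function is the support of its Fourier transform in $x$, and $D_x^\alpha$ has symbol $|\xi|^\alpha$. In $L^p_xL^q_T$ the time norm is taken first. The time interval is $[-T,T]$ in the theorems and $[0,T]$ in the proofs.

Fix an even $\eta\in\C_0^\infty(\R)$, $\eta\geq0$, supported in $\{1/2\leq|\xi|\leq2\}$ and such that $\sum_{j\in\Z}\eta(2^{-j}\xi)=1$ for $\xi\neq0$. Let $Q_j$ have symbol $\eta(2^{-j}\xi)$, which is supported in $\Omega_j=\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$, and put
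$$Q_{\geq j}=\sum_{l\geq j}Q_l,\qquad Q_{<j}=1-Q_{\geq j},\qquad \tQ_j=\sum_{|l-j|\leq2}Q_l.$$
These operators are bounded on every $L^p_xL^q_T$, uniformly in $j$. The symbol of $Q_{<j}$ is supported in $|\xi|\leq2^j$, and that of $\tQ_j$ equals $1$ for $2^{j-2}\leq|\xi|\leq2^{j+2}$.

The solution spaces are those of \cite{V2}. For $0\leq\theta\leq1$ let
$$\|u\|_{\B^{s,2}_p(L^q_T)}=\big\|2^{js}\|Q_ju\|_{L^p_xL^q_T}\big\|_{\ell^2_j},\qquad
\dot\S^{s,\theta}=\B^{s+\frac{3\theta-1}4,2}_{\frac4{1-\theta}}(L^{\frac2\theta}_T).$$
Fix $0<\eps<1$ and set $\dot X^s=\dot\S^{s,\eps}\cap\dot\S^{s,1}$ and $X^s=\dot X^0\cap\dot X^s$. When $k=3$ we also require $\eps<s-1/3$, and set $X^s=\dot X^0\cap\dot X^s\cap\B^{\eps,2}_3(L^{2/\eps}_T)$.

Solutions are understood in the sense of distributions, with the nonlinearity written as $\frac1{k+1}\partial_x(u^{k+1})$.

\subsection{Main results}

We begin with the scale invariant space.

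\begin{theorem}\label{th-hom}
Assume $k\geq4$. For each $u_0\in\dot H^{s_k}(\R)$ there are $T,r>0$ such that, whenever $\|\varphi-u_0\|_{\dot H^{s_k}}<r$, equation (\ref{gBO}) has exactly one solution $u$ with $u(0)=\varphi$ in
$$\dot Z_T=\C([-T,T],\dot H^{s_k}(\R))\cap\dot X^{s_k}\cap L^k_xL^\infty_T.$$
The map $\varphi\mapsto u$ is Lipschitz and analytic from this ball to $\dot Z_T$. Real data give real solutions.
\end{theorem}

\begin{theorem}\label{th-nohom}
Assume $k\geq4$ and $s\geq s_k$. Then Theorem \ref{th-hom} holds with $H^s(\R)$ in place of $\dot H^{s_k}(\R)$ and with
$$Z_T=\C([-T,T],H^s(\R))\cap X^s\cap L^k_xL^\infty_T$$
in place of $\dot Z_T$.
\end{theorem}

\begin{remark}
For real data, and without analyticity, these are the statements of \cite{V2}, where it is asked whether the flow map is $\C^{k+1}$. The answer is thus yes. This is consistent with the failure of uniform continuity on bounded sets \cite{BL}, since $T$ and $r$ depend on the profile of $u_0$.
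\end{remark}

Let us describe the proof. The integral form of the equation is
\begin{equation}\label{eq-int}
u=V(t)u_0\mp\frac1{k+1}\I(u^{k+1}),\qquad \I f(t)=\int_0^tV(t-t')\partial_xf(t')\,dt'.
\end{equation}
The derivative of the right-hand side with respect to $u$ is $w\mapsto\mp\I(u^kw)$. The usual estimates bound it by a multiple of $\|u\|_{L^k_xL^\infty_T}^k$, which does not tend to $0$ with $T$. Three observations remove this obstacle.
\begin{itemize}
\item On each dyadic block, $\I$ is almost a Volterra operator in the \emph{space} variable. Up to a tail that disappears as $T\to0$, its size at $x$ is controlled by the source on $(-\infty,x]$ (Lemma \ref{lem-oneway}).
\item A Volterra operator with an integrable coefficient has small norm after an exponential change of weight. We use
$$\rho(x)=\exp\Big(-\lambda\int_{-\infty}^xm(y)^k\,dy\Big),\qquad m(y)=\|V(t)u_0(y)\|_{L^\infty_t(0,1)},$$
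with $\lambda$ large. The weight only multiplies norms. It never enters the equation and needs no smoothness.
\item One has $Q_j(u^kw)=Q_j(u^k\tQ_jw+r_j)$, where $r_j$ contains a high frequency factor of $u$ and is small for short times (Lemma \ref{lem-split}).
\end{itemize}

Several ingredients have a history. Renorming a Volterra equation is Bielecki's device \cite{Bi}. Monotone weights in $x$ go back to Kato \cite{Ka}, and exponential weights absorb large first order terms in the energy estimates of Doi \cite{Do} and Chihara \cite{Ch}. Burq and Planchon \cite{BP} apply Gronwall's inequality in $x$ to a resolvent equation. A one-sided description of the Schr\"odinger Duhamel term appears in \cite{BIKT}, and one-way propagation for (\ref{gBO}) is behind the monotonicity formula of \cite{KK}. Our contribution is to use this one-sidedness to make (\ref{eq-int}) itself contractive for large data.

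\vskip 0.3cm

The case $k=3$ follows from the same argument.

\begin{theorem}\label{th-keq3}
The conclusions of Theorem \ref{th-nohom} hold for $k=3$ and $s>1/3$.
\end{theorem}

Section \ref{sec-lin} contains the linear estimates, with and without weight. Theorems \ref{th-hom} and \ref{th-nohom} are proved together in Section \ref{sec-kgeq4}, and Theorem \ref{th-keq3} in Section \ref{sec-keq3}.

\section{Linear estimates}\label{sec-lin}

The symmetry $u(t,x)\mapsto u(-t,-x)$ preserves the equation and all the norms, so we work on $[0,T]$, with $T\leq1$. We take $k\geq4$ until Section \ref{sec-keq3}.

Let $E$ be the space of data, $\dot H^{s_k}$ or $H^s$, and let $Z$ be the corresponding space $\dot Z_T$ or $Z_T$. Set $\omega_j=2^{j(s_k+1/2)}$ in the first case and $\omega_j=2^{j/2}(1+2^{js})$ in the second. Then $E\subset L^k$, and
\begin{equation}\label{omega}
\|\varphi\|_E\sim\big\|2^{-j/2}\omega_j\|Q_j\varphi\|_{L^2}\big\|_{\ell^2_j},\qquad \sqrt2\leq\omega_{j+1}/\omega_j\lesssim1.
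\end{equation}
The iteration uses three norms:
$$\|u\|_M=\|u\|_{L^k_xL^\infty_T},\quad
\|u\|_S=\big\|\omega_j\|Q_ju\|_{L^\infty_xL^2_T}\big\|_{\ell^2_j},\quad
\|f\|_N=\big\|\omega_j\|Q_jf\|_{L^1_xL^2_T}\big\|_{\ell^2_j}.$$
Let $Y=S\cap M$, with norm $\|u\|_S+\|u\|_M$. This is a Banach space containing $Z$. We write $S_T$, $Y_T$ when the interval matters. By $f\in N$ we mean that $f\in L^1_xL^2_T$ and $\|f\|_N<\infty$.

We record two elementary facts. First, if $u\in Y$ then $Q_{<0}u$ is bounded by Bernstein's inequality, and $Q_{\geq0}u\in L^\infty_xL^2_T$. Hence $Y\subset L^\infty_xL^2_T$, and a product of $k+1$ elements of $Y$ lies in $L^1_xL^2_T\subset L^1([0,T]\times\R)$. Taking the Fourier transform in $x$, we see that for $u\in Y\cap\C([0,T],E)$ the problems (\ref{gBO}) and (\ref{eq-int}) are equivalent.

Second, $\|Q_ju\|_{L^\infty_xL^2_\tau}\lesssim\tau^{1/2}2^{j/k}\|u\|_M$ for $\tau\leq T$. Dominated convergence in $j$ then gives
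\begin{equation}\label{small}
\lim_{\tau\to0}\|u\|_{S_\tau}=0\qquad\text{for every }u\in Y.
\end{equation}

\subsection{Estimates for the linear BO equation}

The following smoothing and maximal estimates are classical; see \cite{KPV1,KPV2}. On positive and negative frequencies they are the corresponding estimates for $e^{\pm it\partial_x^2}$.

\begin{lemma}\label{lem-free}
For $T\leq1$ and $\sigma>1/2$,
\begin{align}
\|D_x^{1/2}V(t)\varphi\|_{L^\infty_xL^2_T}&\lesssim\|\varphi\|_{L^2},\label{kato}\\
\|V(t)\varphi\|_{L^4_xL^\infty_T}&\lesssim\|\varphi\|_{\dot H^{1/4}},\label{max4}\\
\|V(t)\varphi\|_{L^2_xL^\infty_T}&\lesssim\|\varphi\|_{H^\sigma}.\label{max2}
\end{align}
\end{lemma}

For $k>4$, the operator $D_x^{1/k-1/4}$ has a positive kernel and maps $L^4$ to $L^k$ by the Hardy-Littlewood-Sobolev inequality. So for all $k\geq4$, (\ref{max4}) yields
\begin{equation}\label{maxk}
\|V(t)\varphi\|_M\lesssim\|\varphi\|_E.
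\end{equation}
This is the only place where the assumption $k\geq4$ is used.

The key lemma is a one-sided form of the inhomogeneous smoothing estimate. Put
$$\kappa_T(x)=1\quad\text{for }x\geq0,\qquad \kappa_T(x)=\min(1,T/x^2)\quad\text{for }x<0.$$

\begin{lemma}\label{lem-oneway}
For $f\in L^1_xL^2_T$, $j\in\Z$ and $x\in\R$,
$$\|Q_j\I f(\cdot,x)\|_{L^2_T}\lesssim\int_\R\kappa_T(x-y)\|f(\cdot,y)\|_{L^2_T}\,dy.$$
\end{lemma}

\begin{proof}
We have $Q_j\I f(t,x)=\int_\R\int_0^tG_j(t-t',x-y)f(t',y)\,dt'dy$, where
$$G_j(t,x)=\frac1{2\pi}\int e^{i(x\xi-t\xi|\xi|)}\,i\xi\,\eta(2^{-j}\xi)\,d\xi=4^jG_0(4^jt,2^jx).$$
By Minkowski's inequality it is enough to prove that, for fixed $x$, convolution in $t$ with $\one_{[0,T]}G_j(\cdot,x)$ has norm $\lesssim\kappa_T(x)$ on $L^2(0,T)$.

Suppose that $tx\leq0$. On the support of $\eta$, the phase $\phi=x\xi-t\xi|\xi|$ satisfies
$$|\phi'|=|x|+2|t||\xi|\geq|x|+|t|,\qquad|\phi''|=2|t|\leq2|\phi'|,\qquad\phi'''=0.$$
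Two integrations by parts give $|G_0(t,x)|\lesssim(1+|x|+|t|)^{-2}$, whence
\begin{equation}\label{wrongside}
|G_j(t,x)|\lesssim4^j(1+2^j|x|+4^j|t|)^{-2}\qquad\text{for }tx\leq0.
\end{equation}
If $x<0$, this implies $\int_0^T|G_j(t,x)|\,dt\lesssim\min(1,T/x^2)$, and Young's inequality concludes.

If $x\geq0$, write $\one_{t>0}G_j=G_j-\one_{t\leq0}G_j$. By (\ref{wrongside}), the last kernel has norm $\lesssim1$ in $L^1_t$. The substitution $\tau=\xi|\xi|$ shows that the Fourier transform of $G_j(\cdot,x)$ in time has modulus $\frac12\eta(2^{-j}\xi)\leq\frac12$. Both kernels therefore act boundedly on $L^2(\R)$, uniformly in $j$ and $x$.
\end{proof}

Maximal estimates pass from $V(t)$ to $\I$ by the argument of Christ and Kiselev \cite{CK}, which was adapted to these norms in \cite{MR2,BP}. We include the short proof of the case that we need.

\begin{lemma}\label{lem-ck}
Let $f\in N$. Then $\I f\in\C([0,T],E)$ and $\|\I f\|_{L^\infty_TE}\lesssim\|f\|_N$.

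Suppose in addition that $f$ has spectrum in a closed set $\Omega$, that $2<p<\infty$, and that $\|V(t)\varphi\|_{L^p_xL^\infty_T}\leq K\|\varphi\|_E$ for all $\varphi\in E$ with spectrum in $\Omega$. Then $\|\I f\|_{L^p_xL^\infty_T}\lesssim K\|f\|_N$.
\end{lemma}

\begin{proof}
Normalize $\|f\|_N=1$. Write $\I f(t)=V(t)g(t)$ with $g(t)=\int_0^tV(-t')\partial_xf(t')\,dt'$, and let $F(t)=\|\one_{[0,t]}f\|_N^2$. The function $F$ is continuous and nondecreasing, with $F(0)=0$ and $F(T)=1$. For $a<b$, the dual of (\ref{kato}) gives
$$\|Q_j(g(b)-g(a))\|_{L^2}\lesssim2^{j/2}\|\one_{[a,b]}Q_jf\|_{L^1_xL^2_T}.$$
Minkowski's inequality shows that $\|\one_{[0,a]}h\|^2+\|\one_{[a,b]}h\|^2\leq\|\one_{[0,b]}h\|^2$ for the norm of $L^1_xL^2_T$. Thus
\begin{equation}\label{holder}
\|g(b)-g(a)\|_E^2\lesssim\|\one_{[a,b]}f\|_N^2\leq F(b)-F(a),
\end{equation}
which proves the first assertion.

For $n\geq0$, partition $[0,T]$ into the $2^n+1$ intervals $\{i2^{-n}\leq F<(i+1)2^{-n}\}$, $0\leq i\leq2^n$. On each of them, let $g_n$ be the value of $g$ at the left endpoint. By (\ref{holder}), $\sup_t\|g(t)-g_n(t)\|_E\lesssim2^{-n/2}$. With $g_{-1}=0$, the difference $g_n-g_{n-1}$ therefore takes at most $2^n+1$ values $\varphi_i$, each with spectrum in $\Omega$ and with $\|\varphi_i\|_E\lesssim2^{-n/2}$. It follows that
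$$\|V(t)(g_n-g_{n-1})(t)\|^p_{L^p_xL^\infty_T}\leq\sum_i\|V(t)\varphi_i\|^p_{L^p_xL^\infty_T}\lesssim K^p2^{n(1-p/2)}.$$
Since $p>2$, we may take $p$-th roots and sum over $n$.
\end{proof}

\begin{proposition}\label{prop-lin}
One has $\|V(t)\varphi\|_Z\lesssim\|\varphi\|_E$ and $\|\I f\|_Z\lesssim\|f\|_N$.
\end{proposition}

\begin{proof}
The bounds in $S$ follow from (\ref{kato}) and from Lemma \ref{lem-oneway} applied to $\tQ_jf$. The bounds in $\C([0,T],E)$ and $M$ follow from (\ref{maxk}) and Lemma \ref{lem-ck} with $\Omega=\R$.

Let $\sigma=s_k$ if $E=\dot H^{s_k}$, and $\sigma\in\{0,s\}$ if $E=H^s$. The norm of $S$ controls that of $\dot\S^{\sigma,1}$. For $\varphi$ with spectrum in $\Omega_j$, (\ref{max4}) gives
$$2^{j(\sigma-1/4)}\|V(t)\varphi\|_{L^4_xL^\infty_T}\lesssim\|\varphi\|_E.$$
Apply this to $Q_j\varphi$, and apply Lemma \ref{lem-ck} to $Q_jf$. Since $\sum_j\|Q_jf\|_N^2\lesssim\|f\|_N^2$, square summation gives the bounds in $\dot\S^{\sigma,0}$. Finally, H\"older's inequality gives
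$\|u\|_{\dot\S^{\sigma,\eps}}\leq\|u\|_{\dot\S^{\sigma,0}}^{1-\eps}\|u\|_{\dot\S^{\sigma,1}}^\eps$.
\end{proof}

\subsection{The weighted estimate}

Fix $u_0\in E$. Put $u_L=V(t)u_0$ and $m(x)=\|u_L(\cdot,x)\|_{L^\infty(0,1)}$, so that $m\in L^k$ by (\ref{maxk}). For $\lambda>0$ let
$$\rho(x)=\exp\Big(-\lambda\int_{-\infty}^xm^k\Big),\qquad\Lambda=\exp\big(\lambda\|m\|_{L^k}^k\big),\qquad\text{so that }\ \Lambda^{-1}\leq\rho\leq1.$$
The tail of $\kappa_T$ is measured by
$$\gamma(T)=\sup_x\int_x^\infty\kappa_T(x-y)m(y)^k\,dy\leq\sup_x\int_x^{x+T^{1/4}}m^k+T^{1/2}\|m\|_{L^k}^k.$$
Since $m^k$ is integrable, $\gamma(T)\to0$ as $T\to0$.

\begin{lemma}\label{lem-weight}
If $\|u-u_L\|_M\leq\delta$, then for all $h\in L^\infty_xL^2_T$ and $j\in\Z$,
$$\|\rho\,Q_j\I(u^kh)\|_{L^\infty_xL^2_T}\lesssim\big(\lambda^{-1}+\Lambda\gamma(T)+\Lambda\delta^k\big)\|\rho h\|_{L^\infty_xL^2_T}.$$
The implicit constant is independent of $u_0$, $\lambda$, $\delta$ and $T$.
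\end{lemma}

\begin{proof}
Let $e(y)=\|(u-u_L)(\cdot,y)\|_{L^\infty_T}$. Then $|u|^k\lesssim m^k+e^k$. By Lemma \ref{lem-oneway}, it suffices to bound
$$\int_\R\kappa_T(x-y)\frac{\rho(x)}{\rho(y)}\big(m(y)^k+e(y)^k\big)\,dy$$
uniformly in $x$. As $\rho(x)/\rho(y)\leq\Lambda$, the term $e^k$ contributes at most $\Lambda\delta^k$, and the term $m^k$ on $y>x$ contributes at most $\Lambda\gamma(T)$. What remains is
$$\int_{-\infty}^x\exp\Big(-\lambda\int_y^xm^k\Big)m(y)^k\,dy=\frac{1-\rho(x)}\lambda\leq\frac1\lambda.\qedhere$$
\end{proof}

\section{Well-posedness for $k\geq4$}\label{sec-kgeq4}
\subsection{Nonlinear estimates}

\begin{lemma}\label{lem-split}
For $u,w\in Y$ one can write $Q_j(u^kw)=Q_j(u^k\tQ_jw+r_j)$, with
\begin{equation}\label{rem}
\big\|\omega_j\|r_j\|_{L^1_xL^2_T}\big\|_{\ell^2_j}\lesssim\|u\|_M^{k-1}\|u\|_S\|w\|_M.
\end{equation}
In particular,
\begin{equation}\label{prod}
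\|u^kw\|_N\lesssim\|u\|_M^k\|w\|_S+\|u\|_M^{k-1}\|u\|_S\|w\|_M.
\end{equation}
\end{lemma}

\begin{proof}
Let $c=k+2$ and $v=Q_{<j-c}u$. The spectrum of $v^k$ lies in $|\xi|\leq k2^{j-c}<2^{j-2}$, while that of $w-\tQ_jw$ is at distance at least $2^{j-2}$ from $\Omega_j$. Hence $Q_j(v^k(w-\tQ_jw))=0$, and the identity holds with
$$r_j=(u^k-v^k)(w-\tQ_jw).$$
Since $|u^k-v^k|\leq k(|u|+|v|)^{k-1}|Q_{\geq j-c}u|$, H\"older's inequality and (\ref{omega}) give
$$\omega_j\|r_j\|_{L^1_xL^2_T}\lesssim\|u\|_M^{k-1}\|w\|_M\sum_{l\geq j-c}2^{(j-l)/2}\,\omega_l\|Q_lu\|_{L^\infty_xL^2_T}.$$
Young's inequality for sequences yields (\ref{rem}). For (\ref{prod}), add the bound
$\|u^k\tQ_jw\|_{L^1_xL^2_T}\leq\|u\|_M^k\|\tQ_jw\|_{L^\infty_xL^2_T}$.
\end{proof}

We can now choose the norm in which the iteration contracts.

\begin{proposition}\label{prop-contr}
Let $u_0\in E$. There are $\delta,\mu,T_0\in(0,1]$ such that, for each $T\leq T_0$, the space $Y_T$ has a norm $\|\cdot\|_*$ with $\mu\|w\|_Y\leq\|w\|_*\leq\|w\|_Y$ and
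$$\|\I(u^kw)\|_*\leq\tfrac12\|w\|_*\qquad\text{for all }u,w\in Y\text{ with }\|u-u_L\|_Y\leq\delta.$$
\end{proposition}

\begin{proof}
Define $\|w\|_{S_\rho}=\big\|\omega_j\|\rho\,Q_jw\|_{L^\infty_xL^2_T}\big\|_{\ell^2_j}$, so that $\Lambda^{-1}\|w\|_S\leq\|w\|_{S_\rho}\leq\|w\|_S$. If $\|u-u_L\|_Y\leq\delta\leq1$, then
$$\|u\|_M\leq R:=1+\|m\|_{L^k},\qquad\|u\|_S\leq\beta:=\|u_L\|_{S_T}+\delta.$$
By Lemma \ref{lem-split}, $Q_j\I(u^kw)=Q_j\I(u^k\tQ_jw)+Q_j\I r_j$. Estimate the first term by Lemma \ref{lem-weight}, and the second by Lemma \ref{lem-oneway} and (\ref{rem}), using $\rho,\kappa_T\leq1$. This gives
\begin{equation}\label{row1}
\|\I(u^kw)\|_{S_\rho}\leq C_0\big(\lambda^{-1}+\Lambda\gamma(T)+\Lambda\delta^k\big)\|w\|_{S_\rho}+C_0R^{k-1}\beta\|w\|_M.
\end{equation}
Proposition \ref{prop-lin} and (\ref{prod}) give
\begin{equation}\label{row2}
\|\I(u^kw)\|_M\leq C_0R^k\Lambda\|w\|_{S_\rho}+C_0R^{k-1}\beta\|w\|_M.
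\end{equation}
Here $C_0\geq1$ depends only on $k$ and $E$, and in particular not on $\lambda$.

First take $\lambda=8C_0$, which fixes $\rho$ and $\Lambda$. Next put
$$\mu=(8C_0R^k\Lambda)^{-1},\qquad\|w\|_*=\|w\|_{S_\rho}+\mu\|w\|_M.$$
Finally, using (\ref{small}) and $\gamma(T)\to0$, choose $\delta$ and $T_0$ so small that for $T\leq T_0$
$$C_0\Lambda(\gamma(T)+\delta^k)\leq\tfrac14,\qquad2C_0R^{k-1}\beta\leq\tfrac\mu2.$$
Adding $\mu$ times (\ref{row2}) to (\ref{row1}), we obtain
$$\|\I(u^kw)\|_*\leq\big(\tfrac18+\tfrac14+\tfrac18\big)\|w\|_{S_\rho}+\tfrac\mu2\|w\|_M=\tfrac12\|w\|_*.\qedhere$$
\end{proof}

\subsection{Existence in $\dot H^{s_k}(\R)$ and $H^s(\R)$}

For $\varphi\in E$ let $\Phi_\varphi(u)=V(t)\varphi\mp\frac1{k+1}\I(u^{k+1})$. By (\ref{prod}), polarization and Proposition \ref{prop-lin}, $(\varphi,u)\mapsto\Phi_\varphi(u)$ is a continuous polynomial map from $E\times Y$ to $Z$. We have
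$$\Phi_\varphi(u)-\Phi_\varphi(v)=\mp\int_0^1\I\big((v+\theta(u-v))^k(u-v)\big)\,d\theta.$$
So for $T\leq T_0$, Proposition \ref{prop-contr} shows that
\begin{equation}\label{half}
\|\Phi_\varphi(u)-\Phi_\varphi(v)\|_*\leq\tfrac12\|u-v\|_*\qquad\text{if }\|u-u_L\|_Y,\ \|v-u_L\|_Y\leq\delta.
\end{equation}
This applies in particular on the closed ball $B=\{u\in Y:\|u-u_L\|_*\leq\mu\delta\}$. At its center,
$$\|\Phi_\varphi(u_L)-u_L\|_*\lesssim\|\varphi-u_0\|_E+\|m\|_{L^k}^k\|u_L\|_{S_T}.$$
By (\ref{small}), we can fix $T\leq T_0$ and $r>0$ so that the left-hand side is at most $\mu\delta/2$ whenever $\|\varphi-u_0\|_E<r$. For these $\varphi$, the map $\Phi_\varphi$ is a contraction of $B$ into itself. Its fixed point $u_\varphi=\Phi_\varphi(u_\varphi)$ belongs to $Z$ and solves (\ref{gBO}) with data $\varphi$. Both $V(t)$ and $\I$ preserve real functions, so $u_\varphi$ is real when $u_0$ and $\varphi$ are.

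\subsection{Uniqueness and regularity of the flow map}

Let $u,v\in Y_T\cap\C([0,T],E)$ be any two solutions with the same data, which we now call $u_0$. By (\ref{eq-int}), Proposition \ref{prop-lin}, (\ref{prod}) and (\ref{small}),
$$\|u-u_L\|_{Y_\tau}\lesssim\|u\|_M^k\|u\|_{S_\tau}\longrightarrow0\qquad\text{as }\tau\to0,$$
and likewise for $v$. For small $\tau$ we may thus apply (\ref{half}) on $[0,\tau]$, and we find that $u=v$ there. Let $t_0$ be the supremum of such $\tau$. By continuity $u(t_0)=v(t_0)$. If $t_0<T$, the same argument started at $t_0$ gives a contradiction. Hence $u=v$ on $[0,T]$.

For $\varphi,\psi$ in the ball of center $u_0$ and radius $r$, (\ref{half}) gives
$$\mu\|u_\varphi-u_\psi\|_Y\leq\|u_\varphi-u_\psi\|_*\leq2\|V(t)(\varphi-\psi)\|_*\lesssim\|\varphi-\psi\|_E.$$
Moreover, the iterates $\Phi_\varphi^n(u_L)$ are continuous polynomials in $\varphi$, and they converge to $u_\varphi$ in $Y$ uniformly on this complex ball. So $\varphi\mapsto u_\varphi$ is Lipschitz and holomorphic with values in $Y$. The same is true with values in $Z$, because $u_\varphi=\Phi_\varphi(u_\varphi)$ and a continuous polynomial map is holomorphic and Lipschitz on bounded sets. This proves Theorems \ref{th-hom} and \ref{th-nohom}.\qed

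\begin{remark}
The proof adapts to the equation $\partial_tu-i\partial_x^2u\pm u^k\partial_xu=0$, also mentioned in \cite{V2}. Split $Q_j=Q_j^++Q_j^-$ according to the sign of $\xi$. Lemma \ref{lem-oneway} holds for $Q_j^\pm$ with $\kappa_T(\pm(x-y))$, and Lemma \ref{lem-split} holds with $Q_j^\pm,\tQ_j^\pm$ in place of $Q_j,\tQ_j$. One then weights $Q_j^+w$ by $\rho$ and $Q_j^-w$ by $\exp(-\lambda\int_x^\infty m^k)$. Negative times are reached by the symmetry $u\mapsto\bar u(-t,-x)$.
\end{remark}

\section{Well-posedness for $k=3$}\label{sec-keq3}

Let $k=3$ and $E=H^s$ with $s>1/3$. Two points need checking: the maximal estimate (\ref{maxk}), and the additional norm in $X^s$.

If $\varphi$ has spectrum in $|\xi|\leq2^{j+1}$ with $j\geq0$, then H\"older's inequality, (\ref{max4}) and (\ref{max2}) give, for any $\sigma>1/2$,
$$\|V(t)\varphi\|_{L^3_xL^\infty_T}\leq\|V(t)\varphi\|_{L^4_xL^\infty_T}^{2/3}\|V(t)\varphi\|_{L^2_xL^\infty_T}^{1/3}\lesssim2^{j(\frac16+\frac\sigma3)}\|\varphi\|_{L^2}.$$
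Apply this to $Q_{<0}\varphi$ and to $Q_j\varphi$, $j\geq0$, with $\sigma$ close to $1/2$, and sum. We recover the estimate of \cite{MR2}:
\begin{equation}\label{max3}
\|V(t)\varphi\|_{L^3_xL^\infty_T}\lesssim\|\varphi\|_{H^{s'}}\qquad\text{for every }s'>1/3.
\end{equation}
With $s'=s$ this is (\ref{maxk}). With $s'=s-\eps$ it shows that
$$2^{j\eps}\|V(t)\varphi\|_{L^3_xL^\infty_T}\lesssim\|\varphi\|_{H^s}$$
for $\varphi$ with spectrum in $\Omega_j$, $j\in\Z$. As in Proposition \ref{prop-lin}, Lemma \ref{lem-ck} and square summation then bound $V(t)\varphi$ and $\I f$ in $\B^{\eps,2}_3(L^\infty_T)\subset\B^{\eps,2}_3(L^{2/\eps}_T)$. Thus Proposition \ref{prop-lin} holds for the space $Z_T$ of Theorem \ref{th-keq3}. The rest of Sections \ref{sec-lin} and \ref{sec-kgeq4} applies unchanged, and the theorem follows.\qed

\end{document}
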